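\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\toeq}{\mathrel{\overrightarrow{=}}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{The Hurewicz and Whitehead theorems for finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct finite graphs whose homotopy groups are trivial in all dimensions and whose path homology is non-trivial in every dimension $p\geq 3$. Any finitely generated abelian group can be made a direct summand of all these homology groups. Hence path homology is not an invariant of weak homotopy type, and both the Whitehead theorem and the higher Hurewicz theorem for path homology fail for finite simply connected graphs.

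We also express graph coloring as a contractibility problem for graphs with trivial homotopy and homology groups, and prove a Whitehead theorem for digraphs in which spheres are replaced by digraphs of large girth.
\end{abstract}

\tableofcontents

\section{Introduction}

Grigor'yan, Lin, Muranov and Yau \cite{GLMY} defined homotopy of digraph maps and showed that path homology is homotopy invariant. They also proved that the first homology group is the abelianized fundamental group. On undirected graphs their homotopy is that of the $A$-theory of \cite{BKLW} and \cite{BBLL}, and they proposed path homology as the homology theory for $A$-theory asked for in \cite{BBLL}. Classical topology suggests two further questions. Suppose that all homotopy groups of a finite connected graph are trivial. Is its path homology trivial, as the Hurewicz theorem would predict? Is the graph contractible, as the Whitehead theorem would predict? We show that both answers are negative.

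The homotopy groups of graphs are now much better understood than in 2014. Carranza and Kapulkin \cite{CK24} identified them with the homotopy groups of a space, the cubical nerve, and obtained a Hurewicz theorem for the cubical homology of \cite{BCW}. Barcelo, Greene, Jarrah and Welker \cite{BGJW} had shown that cubical homology differs from path homology. This does not decide whether path homology is preserved by weak equivalences, that is, by maps that induce isomorphisms of all homotopy groups. Up to weak equivalence, digraphs model all spaces \cite{EIXYZ}. Graphs model all $n$-types \cite{CK26}, but not all spaces \cite{IX}.

The Whitehead theorem fails for simple reasons if one allows infinite graphs or a non-trivial fundamental group. The infinite path is not contractible, and cycles of different lengths $n\geq5$ are not homotopy equivalent \cite{GLMY}. Its failure for finite topological spaces is also classical \cite{Barmak}. For finite simply connected graphs the difficulty is that one must control all homotopy groups at once. Attaching a cell to a graph has the expected effect only in a finite range of dimensions, so the constructions of Wille \cite{Wille}, which kill infinitely many homotopy groups, take infinitely many steps. Ivanov and Xu \cite{IX} proved that a suspension of a seven-vertex graph acquires unwanted homology in high dimensions, however long the suspension is made.

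We kill all homotopy groups in one step. Contract a cube that is mapped to a graph, and record for each vertex of the cube the direction of its first move. These directions lift the cube to a finite graph, which we call a tangent bundle. The cone over a tangent bundle therefore has trivial homotopy groups. A $\partial$-invariant path need not have such a lift, and it can survive in the homology of the cone.

The paper is organized as follows. Section \ref{S2} recalls the definitions. In Section \ref{S3} we prove that passing to the bipartite double changes neither the homotopy groups nor the path homology (Theorem \ref{Tdouble}).

In Section \ref{S4} we introduce tangent bundles and show that their cones have trivial homotopy groups (Theorem \ref{Tcone}).

Section \ref{S5} contains the main result (Theorem \ref{Tmain}): \emph{for any finitely generated abelian group $A$ there is a finite connected bipartite graph $G$ with trivial homotopy groups such that $A$ is a direct summand of $H_p(G,\Z)$ for every $p\geq3$.} The bound $p\geq 3$ is sharp.

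In Section \ref{S6} we take up the connection with graph coloring suggested in \cite{GLMY}. We construct graphs with trivial homotopy and homology groups that are contractible exactly when a given graph is colorable (Theorem \ref{Tcolor}). It follows that deciding contractibility is NP-complete, and that test digraphs of bounded chromatic number cannot detect it.

In Section \ref{S7} we prove that test digraphs of large girth do detect all homotopy equivalences of finite digraphs (Theorem \ref{TWh}).

We do not compute the path homology of the graphs in Theorem \ref{Tmain} completely. Nor does our method decide whether a finite graph can be an Eilenberg--MacLane graph in a dimension $n\geq2$.

\section{Homotopy and homology of digraphs}\label{S2}

\subsection{Maps and homotopies}

We use the terminology of \cite{GLMY}. Digraphs have no loops and, apart from the lattice $\Z^n$, are finite. The notation $x\toeq y$ means that $x=y$ or $x\to y$. A \emph{map} of digraphs is a map of vertex sets that preserves $\toeq$. Sub-digraphs are always induced.

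Maps $f,g\colon G\to H$ are \emph{one-step homotopic} if $f(x)\toeq g(x)$ for all $x$, or $g(x)\toeq f(x)$ for all $x$. \emph{Homotopy} $\simeq$ is the equivalence relation generated by one-step homotopy, and $[G,H]$ is the set of homotopy classes of maps. A digraph is \emph{contractible} if its identity map is homotopic to a constant map.

A \emph{graph} is a digraph in which every arrow occurs together with its reverse. In a graph, $x\sim y$ means that $x$ and $y$ are adjacent, and $x\approx y$ means that they are adjacent or equal. For maps into a graph, $f\approx g$ denotes one-step homotopy.

\subsection{Path homology}

Fix a commutative ring $\K$ with unity. Let $\Lambda_p$ be the free $\K$-module on the sequences $e_{x_0\dots x_p}$ of vertices of $G$. The coefficients of $v\in\Lambda_p$ are written $v^{x_0\dots x_p}$. Let $d_i$ delete the vertex $x_i$, and put $\partial=\sum(-1)^id_i$.

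A sequence is \emph{irregular} if two consecutive vertices coincide, and $\mathcal R_*$ is the quotient of $\Lambda_*$ by the irregular sequences. A sequence is \emph{allowed} if $x_0\to\dots\to x_p$. The module $\Omega_p(G)\subset\mathcal R_p$ of \emph{$\partial$-invariant paths} consists of the combinations $v$ of allowed sequences such that $\partial v$ is again such a combination. The homology of $\Omega_*(G)$ is the \emph{path homology} $H_*(G,\K)$.

\begin{lemma}\label{Linv}
A combination $v$ of allowed sequences lies in $\Omega_p(G)$ if and only if
\begin{equation}\label{inv}
\sum_y v^{x_0\dots x_{i-1}\,y\,x_{i+1}\dots x_p}=0
\end{equation}
whenever $0<i<p$ and the relation $x_{i-1}\toeq x_{i+1}$ does not hold.
\end{lemma}

\begin{proof}
The paths $d_0v$ and $d_pv$ are allowed. A regular non-allowed sequence in $d_iv$ has exactly one step that is not an arrow, namely the step from $x_{i-1}$ to $x_{i+1}$. The position of this step determines $i$. Hence the coefficient of this sequence in $\partial v$ is, up to sign, the sum (\ref{inv}).
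\end{proof}

If $f(x)\toeq g(x)$ for all $x$, put
\[
L_{f,g}\,e_{x_0\dots x_p}=\sum_{i=0}^p(-1)^ie_{f(x_0)\dots f(x_i)g(x_i)\dots g(x_p)}.
\]
By the proof of \cite[Theorem 3.3]{GLMY}, this operator maps $\Omega_p$ to $\Omega_{p+1}$ and
\begin{equation}\label{prism}
\partial L_{f,g}+L_{f,g}\partial=g_*-f_*.
\end{equation}
Clearly $L_{f,f}=0$ and $h_*L_{f,g}q_*=L_{hfq,hgq}$.

\begin{lemma}\label{Ltri}
Let $\rho\colon E\to H$ be a map of graphs, and let $f,g,h\colon T\to E$ be pairwise one-step homotopic maps with $\rho f=\rho g=\rho h$. For any cycle $\mu\in\Omega_p(T)$ there is $\theta\in\Omega_{p+2}(E)$ such that
\[
\partial\theta=(L_{f,g}+L_{g,h}-L_{f,h})\mu,\qquad \rho_*\theta=0.
\]
\end{lemma}

\begin{proof}
Let $i_0,i_1$ be the two inclusions of $T$ into its Cartesian product with an arrow. Define maps $F\approx F'$ from this product to $E$ by $Fi_0=f$, $Fi_1=g$ and $F'i_0=F'i_1=h$. Put $\theta=-L_{F,F'}L_{i_0,i_1}\mu$. The first identity follows from (\ref{prism}) and the second from $\rho F=\rho F'$.
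\end{proof}

\subsection{Homotopy groups of graphs}

Regard $\Z^n$ as a graph in which points at distance $1$ are adjacent. Let $G$ be a graph with a base vertex $*$. A map $\Z^n\to G$ is \emph{based} if it equals $*$ outside a finite set. The \emph{homotopy group} $A_n(G)$ is the set of based maps modulo homotopy through based maps \cite{BKLW}, \cite{BBLL}. For $n=1$ it is the fundamental group of \cite{GLMY}. (The higher groups defined in \cite{GLMY} by loop digraphs are different, and turn out to vanish \cite{LWY}.)

\begin{definition}
A graph $G$ is \emph{weakly contractible} if it is connected and $A_n(G)$ is trivial for all $n\geq1$.
\end{definition}

We need the following standard fact.

\begin{lemma}\label{Lsub}
Any class in $A_n(G)$ contains a map of the form
\begin{equation}\label{sub}
(t_1,\dots,t_n)\mapsto f(\lfloor t_1/2\rfloor,\dots,\lfloor t_n/2\rfloor),
\end{equation}
where $f$ is a based map.
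\end{lemma}

\begin{proof}
Translation does not change the class of $f$, so assume that $f=*$ outside $[1,M]^n$. Define $h_j\colon\Z\to\Z$ by $h_j(t)=t$ for $t\leq0$, $h_j(t)=\lfloor t/2\rfloor$ for $0\leq t\leq 2j$, and $h_j(t)=t-j$ for $t\geq 2j$. Then $\id=h_0\approx h_1\approx\dots\approx h_{M+1}$. Apply this homotopy in each coordinate in turn.
\end{proof}

\section{The bipartite double}\label{S3}

\begin{definition}
The \emph{bipartite double} $DG$ of a digraph $G$ has the vertex set $V_G\times\Z/2$. It has an arrow $(x,\varepsilon)\to(y,\varepsilon+1)$ whenever $x\toeq y$, and no other arrows. The projection is denoted by $\pi_G\colon DG\to G$.
\end{definition}

Note that $(x,0)$ and $(x,1)$ are joined in both directions. If $G$ is a graph, then $DG$ is a bipartite graph, and it is connected when $G$ is.

\begin{theorem}\label{Tdouble}
For any digraph $G$, the map $\pi_G$ induces isomorphisms of all path homology groups. If $G$ is a graph, it also induces isomorphisms of all homotopy groups.
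\end{theorem}

\begin{proof}
We adapt the Moore normalization of a simplicial module. Call a sequence a \emph{walk} if $x_0\toeq\dots\toeq x_p$. Let $M_p(G)\subset\Lambda_p$ consist of the combinations $v$ of walks with $d_iv=0$ for $1\leq i\leq p$. These modules form a complex with the differential $d_0$. We claim that the projection $\Lambda_*\to\mathcal R_*$ restricts to an isomorphism
\begin{equation}\label{MO}
M_*(G)\cong\Omega_*(G).
\end{equation}

The projection maps $M_*$ into $\Omega_*$, because a walk is allowed or irregular. Write sequences as tensors and put
\[
Ne_{x_0\dots x_p}=x_0\otimes(x_1-x_0)\otimes\dots\otimes(x_p-x_{p-1}).
\]
Thus $Nv=\sum_{I\subset\{1,\dots,p\}}(-1)^{|I|}v_I$, where $v_I$ is obtained by putting $x_{i-1}$ in position $i$ for each $i\in I$. The operator $N$ kills irregular sequences, $d_iN=0$ for $i\geq1$, and $Nv=v$ in $\mathcal R_p$.

If $i\in I$ and $i+1\notin I$, then $x_i$ is not used in $v_I$, so $v_I$ is a linear function of $d_iv$. Hence $Nv=v$ for $v\in M_p$. Moreover, such indices $i$ give the only steps of $v_I$ that can violate $\toeq$, namely the steps from $x_{i-1}$ to $x_{i+1}$. For $v\in\Omega_p$ the sequences with such a violation cancel by (\ref{inv}). So $N$ maps $\Omega_p$ to $M_p$, which proves (\ref{MO}).

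Now define $s_G\colon M_p(G)\to M_p(DG)$ by
\[
x_0x_1\dots x_p\mapsto (x_0,p)(x_1,p-1)\dots(x_p,0).
\]
This is well defined, since $d_is_Gv$ is a linear function of $d_iv$. It commutes with $d_0$, and $\pi_{G*}s_G=\id$. The map $\pi'\colon DDG\to DG$ given by $((x,\varepsilon),\delta)\mapsto(x,\delta)$ is one-step homotopic to $\pi_{DG}$. Therefore, on homology,
\[
s_G\,\pi_{G*}=\pi'_*\,s_{DG}=\pi_{DG*}\,s_{DG}=\id.
\]

Let $G$ be a graph, and take $(*,0)$ as the base vertex of $DG$. Let $f_0\approx\dots\approx f_m$ be based maps $\Z^n\to G$. Choose a finite set $B\subset\Z^n$ that contains all points where some $f_j$ differs from $*$, together with their neighbors. Put $\chi_j(t)=j+t_1+\dots+t_n \bmod 2$ on $B$ and $\chi_j=0$ elsewhere. Then the maps $(f_j,\chi_j)$ form a based homotopy in $DG$, and any based lift of $f_j$ is one-step homotopic to $(f_j,\chi_j)$. Hence $A_n(DG)\to A_n(G)$ is bijective.
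\end{proof}

\section{Cones with trivial homotopy groups}\label{S4}

\subsection{The cone of a map}

\begin{definition}\label{Dcone}
Let $\rho\colon E\to H$ be a map of graphs that is surjective on vertices. Its \emph{cone} $W$ is obtained from the disjoint union of $H$, $E$, a copy $\overline H$ of $H$, and a base vertex $*$ by adding the following edges. Each $e\in E$ is joined to $\rho(e)\in H$ and to its copy $\overline{\rho(e)}\in\overline H$, and $*$ is joined to every vertex of $\overline H$.
\end{definition}

The graph $W$ is connected. We shall often use the following property:
\begin{equation}\label{one}
\text{a vertex of $W$ outside $H$ has at most one neighbor in $H$.}
\end{equation}

Call a map $f\colon T\to W$ \emph{liftable} if there is a map $\widetilde f\colon f^{-1}(H)\to E$ with $\rho\widetilde f=f$ on $f^{-1}(H)$.

\begin{lemma}\label{Lnull}
A liftable map $f\colon T\to W$ is homotopic to the constant map $*$, by a homotopy that is constant on $f^{-1}(*)$.
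\end{lemma}

\begin{proof}
Define a self-map $\phi$ of $W\setminus H$ by $\phi(e)=\overline{\rho(e)}$ on $E$ and $\phi=*$ elsewhere. Then $\phi\approx\id$ and $\phi^2=*$.

Put $g=\widetilde f$ on $f^{-1}(H)$ and $g=\phi f$ elsewhere. To see that $g$ is a map, it suffices to consider adjacent $y,z$ with $f(y)=a\in H$ and $f(z)\notin H$. Then $f(z)\in\rho^{-1}(a)$, so $g(z)=\overline a$ is adjacent to $g(y)$. The required homotopy is $f\approx g\approx\phi g\approx *$.
\end{proof}

\subsection{Tangent bundles}

\begin{definition}\label{Dtan}
Let $H$ be a graph without triangles. A map $\rho\colon E\to H$ that is surjective on vertices is called a \emph{tangent bundle} if, for each ordered pair $a\sim b$ in $H$, a vertex $[a,b]\in\rho^{-1}(a)$ is given, and the following conditions hold.
\begin{itemize}
\item[(T1)] Any two vertices in the same fiber of $\rho$ are adjacent.
\item[(T2)] $[a,b]$ is adjacent to every vertex of $\rho^{-1}(b)$.
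\item[(T3)] $[a,b]\sim[c,d]$ whenever $a\sim c$ and $b\sim d$.
\end{itemize}
\end{definition}

One may think of $[a,b]$ as the unit vector at $a$ that points to $b$. The graph $E$ may have other vertices as well.

\begin{lemma}\label{Lfirst}
Let $W$ be the cone of a tangent bundle. If $f\colon T\to W$ is homotopic to a constant map, then $f$ is liftable.
\end{lemma}

\begin{proof}
As $W$ is connected, there is a homotopy $f=f_0\approx\dots\approx f_m=*$. For $y\in f^{-1}(H)$ let $t(y)$ be the first $t$ with $f_t(y)\neq f(y)$, and put $\nu(y)=f_{t(y)}(y)$. This is a neighbor of $f(y)$, so it lies in $H$ or in the fiber over $f(y)$. Define
\[
\widetilde f(y)=
\begin{cases}
[f(y),\nu(y)], & \nu(y)\in H,\\
\nu(y), & \nu(y)\in E.
\end{cases}
\]

Let $y,z$ be adjacent vertices of $f^{-1}(H)$, and put $a=f(y)$, $c=f(z)$. We must show that $\widetilde f(y)\approx\widetilde f(z)$. If $a=c$ this follows from (T1). If $\nu(y)=c$ or $\nu(z)=a$ it follows from (T2). Assume therefore that $a\sim c$, $\nu(y)\neq c$ and $\nu(z)\neq a$.

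Since $H$ has no triangles, (\ref{one}) shows that $a$ and $c$ have no common neighbor in $W$. If $t(y)<t(z)$, then $\nu(y)$ would be such a neighbor, and the case $t(z)<t(y)$ is similar. So $t(y)=t(z)$ and $\nu(y)\approx\nu(z)$. For the same reason $\nu(y)\neq\nu(z)$.

If both $\nu(y)$ and $\nu(z)$ lie in $E$, we are done. If both lie in $H$, we apply (T3). Finally, $\nu(y)\in E$ and $\nu(z)\in H$ would give $\nu(z)=\rho(\nu(y))=a$, which is excluded, and so is the symmetric case.
\end{proof}

\begin{theorem}\label{Tcone}
The cone of a tangent bundle is weakly contractible.
\end{theorem}

\begin{proof}
By Lemma \ref{Lsub}, any class in $A_n(W)$ contains a map $g$ of the form (\ref{sub}). Partition $\Z^n$ into the cubes
\[
Q_s=\{2s_1-1,2s_1\}\times\dots\times\{2s_n-1,2s_n\},\qquad s\in\Z^n.
\]
A cube is contractible, so each $g|_{Q_s}$ is liftable by Lemma \ref{Lfirst}. Choose the lifts independently of each other.

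An edge between two different cubes changes one coordinate from $2s_i$ to $2s_i+1$. Hence $g$ has the same value at its two ends. By (T1), the chosen lifts together form a lift of $g$. Now Lemma \ref{Lnull} shows that the class of $g$ is trivial.
\end{proof}

\section{Path homology of weakly contractible graphs}\label{S5}

In this section $\K=\Z$.

\subsection{Layered graphs}

A \emph{layered graph} is a graph $H$ with a rank function $V_H\to\Z/5$ and two distinct vertices $\hat0,\hat1$, the \emph{poles}, subject to the following conditions. The ranks of adjacent vertices differ by $\pm1$, so that each edge has an ascending direction. All edges at $\hat0$ ascend from it, and all edges at $\hat1$ ascend to it. Such a graph has no triangles. Two of its vertices of ranks $i-1$ and $i+1$ are distinct and non-adjacent, and all their common neighbors have rank $i$.

A \emph{$p$-flag} is an ascending path $\gamma=x_0\dots x_p$ from $\hat0$ to $\hat1$, possibly with repeated vertices. An integer function on $p$-flags is \emph{balanced} if, for any flag $\gamma$ and any $0<i<p$, its sum over the flags that agree with $\gamma$ outside position $i$ is zero.

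\begin{definition}\label{Dcell}
Let $p\geq3$. A layered graph $H$ is a \emph{$p$-cell} if the following conditions hold.
\begin{itemize}
\item[(C1)] The balanced functions on $p$-flags are exactly the multiples of one function $\epsilon$ with values $\pm1$.
\item[(C2)] For any $a\sim\hat0$ and $b\sim\hat1$ there is a $p$-flag that is \emph{far from $a$ and $b$}. This means that $x_1\neq a$ and $\hat0$ is their only common neighbor, while $x_{p-1}\neq b$ and $\hat1$ is their only common neighbor.
\end{itemize}
For $k\geq1$, a \emph{$k$-fold cover} of a $p$-cell $H$ is a rank-preserving map of layered graphs $q\colon H'\to H$ with three properties. The preimage of each pole is the corresponding pole; each $p$-flag has exactly $k$ preimages; and the balanced functions on the $p$-flags of $H'$ are exactly the multiples of $\epsilon\circ q$. The $0$-fold cover is the map from the empty graph.
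\end{definition}

\begin{example}\label{E1}
Let $\Sigma$ be the $(p-3)$-fold simplicial suspension of a hexagon, a triangulated $(p-2)$-sphere. Let $H$ be the Hasse graph of its face poset, with the empty face $\hat0$ and a top element $\hat1$ included. The $p$-flags are the top simplices of the barycentric subdivision of $\Sigma$. Thus (C1) holds, with $\epsilon$ given by an orientation.

To check (C2), let $a$ be a vertex and $b$ a facet of $\Sigma$. Every facet contains exactly one edge of the hexagon. Three edges of the hexagon are disjoint from $b$, and they cover four vertices. Take for $x_{p-1}$ a facet through one of these edges; then it has no common ridge with $b$. This facet can be chosen to contain a vertex $x_1\neq a$ that is not joined to $a$ in $\Sigma$. Indeed, if $a$ is on the hexagon, one of the four vertices will do, and if $a$ is a suspension point, we take the opposite point.

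Wrapping a $6k$-gon around the hexagon gives a $k$-fold cover.
\end{example}

\begin{example}\label{E2}
Fix $j\in\{0,\dots,4\}$. Let $V_1,F_1$ and $V_2,F_2$ be the sets of vertices and edges of two hexagons, and join $V_1$ to $F_1$ and $V_2$ to $F_2$ by incidence. Let $Y_i$, $i\in\Z/5$, be two-element sets. Add all edges between the following pairs of sets, which are written in ascending order:
\[
(\{\hat0\},V_1),\quad (F_1,Y_0),\quad (Y_i,Y_{i+1}),\quad (Y_j,V_2),\quad (F_2,\{\hat1\}).
\]
We obtain a layered graph $H$, in which $V_1,F_1,Y_i,V_2,F_2$ have ranks $1,2,3+i,4+j,5+j$. We claim that $H$ is a $p$-cell for every $p=6+j+5t$, $t\geq0$.

A $p$-flag consists of independent choices: an incident pair in each hexagon, and one of two vertices at each of its $p-5$ visits to the sets $Y_i$. For each choice separately, the balanced functions are the multiples of an alternating sign. Their product is $\epsilon$, which proves (C1). For (C2), take the vertex opposite to $a$ in the first hexagon and the edge opposite to $b$ in the second.

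Replacing the first hexagon by a $6k$-gon gives a $k$-fold cover, the same for all these $p$.
\end{example}

\subsection{A tangent bundle over a cell}\label{SecB}

Fix a $p$-cell $H$ and a $k$-fold cover $q\colon H'\to H$, where $k\geq0$. Put
\[
H^+=H\setminus\{\hat0\},\qquad H^-=H\setminus\{\hat1\},\qquad S=H^+\sqcup H^-\sqcup H'.
\]
The two inclusions and $q$ give a map $S\to H$. Add to $S$ a new vertex $[a,b]$ over $a$ for each ordered pair $a\sim b$ in $H$, and add exactly the edges required by (T1)--(T3). The result is a tangent bundle $\rho\colon E\to H$. By construction it has the following property:
\begin{equation}\label{star}
\begin{gathered}
\text{if $[a,b]\sim e$ and $c=\rho(e)\notin\{a,b\}$,}\\
\text{then $e=[c,d]$ for a common neighbor $d$ of $b$ and $c$.}
\end{gathered}
\end{equation}
A \emph{lift} of a flag $x_0\dots x_p$ is a path $e_0\sim\dots\sim e_p$ in $E$ with $\rho(e_i)=x_i$.

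\begin{lemma}\label{Llift}
Let $u\in\rho^{-1}(\hat0)$ and $w\in\rho^{-1}(\hat1)$. If $u,w\in H'$, then every lift of a $p$-flag from $u$ to $w$ lies in $H'$. Otherwise, some $p$-flag has no lift from $u$ to $w$.
\end{lemma}

\begin{proof}
Call $[a,b]$ ascending or descending according to the direction of the edge from $a$ to $b$. By (\ref{star}), if a vertex of a lift is descending, then so are all later vertices. Similarly, if it is ascending, then so are all earlier vertices.

Let $u,w\in S$. Then any lift from $u$ to $w$ has all its vertices in $S$. Two adjacent vertices of $S$ in different fibers belong to the same one of $H^+,H^-,H'$, so the whole lift does. Only $H'$ meets the fibers over both poles. This proves the lemma in this case.

Let $u=[\hat0,a]$. If $w\notin S$, write $w=[\hat1,b]$; otherwise choose any $b\sim\hat1$. Suppose that a flag far from $a$ and $b$ has a lift from $u$ to $w$. By (\ref{star}) we have $e_1=[x_1,\hat0]$. Hence $e_{p-1}=[x_{p-1},d]$ is descending, and in particular $d\neq\hat1$. By (\ref{star}) again, $w\notin S$ and $b\sim d$. Then $d$ is a second common neighbor of $x_{p-1}$ and $b$, a contradiction.

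The case $w\notin S$ is symmetric.
\end{proof}

In the next two subsections, $W$ denotes the cone of the disjoint union of $\rho$ with any finite number of other tangent bundles.

\subsection{Construction of a cocycle}

By (\ref{one}), two distinct vertices of $H$ have the same common neighbors in $W$ as in $H$. Hence, by Lemma \ref{Linv}, the coefficients of any $v\in\Omega_p(W)$ on the $p$-flags of $H$ form a balanced function. Define $\Phi\colon\Omega_p(W)\to\Z$ by
\[
v^\gamma=\Phi(v)\,\epsilon(\gamma)\quad\text{for all $p$-flags }\gamma.
\]

\begin{proposition}\label{Pco}
For any $c\in\Omega_{p+1}(W)$ we have $\Phi(\partial c)\in k\Z$.
\end{proposition}

\begin{proof}
No edge of $H$ lies in a triangle of $W$, so no vertex can be inserted inside a flag $\gamma$. Therefore
\[
(\partial c)^\gamma=\sum_{u\sim\hat0}c^{u\gamma}+(-1)^{p+1}\sum_{w\sim\hat1}c^{\gamma w}.
\]
By Lemma \ref{Linv}, each function $\gamma\mapsto c^{u\gamma}$ is balanced. We show that it is a multiple of $k\epsilon$. The functions $\gamma\mapsto c^{\gamma w}$ are treated symmetrically.

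Let first $u\in H$. For a flag $\gamma$ far from $u$, the vertices $u$ and $x_1$ are distinct and non-adjacent, and $\hat0$ is their only common neighbor. So $c^{u\gamma}=0$ by (\ref{inv}). By (C1), the whole function vanishes.

Let now $u\in\rho^{-1}(\hat0)$. A vertex $e_i\in\rho^{-1}(x_i)$ is not adjacent to $x_{i+1}$. Their common neighbors are $x_i$ and the neighbors $e_{i+1}$ of $e_i$ in $\rho^{-1}(x_{i+1})$. Thus (\ref{inv}) gives
\[
c^{e_0\dots e_i\,x_i\,x_{i+1}\dots x_p}=-\sum_{e_{i+1}}c^{e_0\dots e_i\,e_{i+1}\,x_{i+1}\dots x_p}.
\]
Starting from $e_0=u$ and applying this identity $p$ times, we obtain
\[
c^{u\gamma}=(-1)^p\sum_{w\in\rho^{-1}(\hat1)}\lambda_w(\gamma),
\qquad
\lambda_w(\gamma)=\sum c^{e_0\dots e_p\hat1},
\]
where the last sum is over the lifts of $\gamma$ from $u$ to $w$.

For $0<i<p$, the vertices $e_{i-1}$ and $e_{i+1}$ of a lift are distinct and non-adjacent. Their common neighbors in $W$ all lie in $E$, over common neighbors of $x_{i-1}$ and $x_{i+1}$. Replacing $e_i$ by any of them gives again a lift of a flag from $u$ to $w$. Hence $\lambda_w$ is balanced by (\ref{inv}).

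If $u,w$ are not both in $H'$, then $\lambda_w$ vanishes on some flag by Lemma \ref{Llift}, so $\lambda_w=0$. If $u,w\in H'$, then the lifts from $u$ to $w$ are exactly the $p$-flags of $H'$. By the same argument $c^{e_0\dots e_p\hat1}$ is a balanced function on them, and so a multiple of $\epsilon\circ q$. Each flag of $H$ has $k$ such lifts. Hence $\lambda_w$ is a multiple of $k\epsilon$.
\end{proof}

\subsection{Construction of a cycle}

\begin{proposition}\label{Pcy}
There is a cycle $z\in\Omega_p(W)$ supported on $H\cup E\cup\overline H\cup\{*\}$ such that $\Phi(z)=1$ and $kz$ is a boundary.
\end{proposition}

\begin{proof}
Put $P=\sum_\gamma\epsilon(\gamma)e_\gamma$. Since $\epsilon$ is balanced, $d_iP=0$ for $0<i<p$. Hence $P\in\Omega_p(H)$ and $\partial P=\alpha+\beta$, where
\[
\alpha=d_0P\in\Omega_{p-1}(H^+),\qquad \beta=(-1)^pd_pP\in\Omega_{p-1}(H^-).
\]
These paths are $\partial$-invariant by Lemma \ref{Linv}. The cycle $\mu=\partial\alpha=-\partial\beta$ lies in $H^+\cap H^-$.

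Let $s^\pm\colon H^\pm\to E$ be the inclusions into $S$. They are one-step homotopic on $H^+\cap H^-$ by (T1). Put
\[
\zeta=s^+_*\alpha+s^-_*\beta+L_{s^+,s^-}\,\mu\in\Omega_{p-1}(E).
\]
By (\ref{prism}) we have $\partial\zeta=0$. Since $\rho s^+=\rho s^-$, we also have $\rho_*\zeta=\partial P$.

Consider the homotopy of maps $E\to W$ that takes a vertex $e$ successively to $\rho(e)$, $e$, $\overline{\rho(e)}$ and $*$. Let $-L$ be the sum of its three operators (\ref{prism}). Then
\begin{equation}\label{L}
\partial L+L\partial=\rho_*\quad\text{on }\Omega_i(E),\ i\geq1.
\end{equation}
Every sequence in the image of $L$ ends outside $H$, so $\Phi L=0$. Therefore
\[
z=P-L\zeta
\]
is a cycle with $\Phi(z)=1$.

It remains to show that $kz$ is a boundary when $k\geq1$. Define $P',\alpha',\beta',\mu'$ on $H'$ in the same way, using $\epsilon\circ q$. Their images under $q_*$ are $kP,k\alpha,k\beta,k\mu$. Let $f$ be the inclusion $H'\to E$, and put $g=s^+q$ and $h=s^-q$ wherever these are defined. Lemma \ref{Ltri}, applied to $\mu'$, gives a path $\theta$. Put
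\[
\eta=f_*P'+L_{f,g}\,\alpha'+L_{f,h}\,\beta'+\theta\in\Omega_p(E).
\]
Then $\rho_*\eta=kP$, and (\ref{prism}) yields
\[
\partial\eta=g_*\alpha'+h_*\beta'+L_{g,h}\,\mu'=k\zeta.
\]
By (\ref{L}) we conclude that $kz=\rho_*\eta-L\partial\eta=\partial L\eta$.
\end{proof}

\subsection{Failure of the Hurewicz and Whitehead theorems}

We can now prove the main result.

\begin{theorem}\label{Tmain}
For any finitely generated abelian group $A$ there is a finite weakly contractible bipartite graph $G$ such that $A$ is a direct summand of $H_p(G,\Z)$ for every $p\geq3$. In particular, if $A\neq0$ then $G$ is not contractible.
\end{theorem}

\begin{proof}
Write $A=\bigoplus_{i=1}^m\Z/k_i\Z$ with $k_i\geq0$. Take the three graphs of Example \ref{E1} with $p=3,4,5$ and the five graphs of Example \ref{E2}. For every $p\geq3$, one of these eight graphs is a $p$-cell. For each of them and each $i$, form the tangent bundle of Section \ref{SecB} with $k=k_i$. Let $W$ be the cone of the disjoint union of these $8m$ bundles. It is weakly contractible by Theorem \ref{Tcone}.

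Fix $p\geq3$. Propositions \ref{Pco} and \ref{Pcy} give, for each $i$, a homomorphism $\Phi_i\colon H_p(W,\Z)\to\Z/k_i\Z$ and a class $[z_i]$ with $k_i[z_i]=0$ and $\Phi_i[z_i]=1$. For $j\neq i$ we have $\Phi_j[z_i]=0$, because $z_i$ avoids the base of the $j$-th bundle. We obtain homomorphisms
\[
A\to H_p(W,\Z)\to A
\]
whose composition is the identity.

By Theorem \ref{Tdouble}, the bipartite graph $G=DW$ has the required properties. The last claim follows from the homotopy invariance of path homology.
\end{proof}

\begin{example}
Take only the graph of Example \ref{E1} with $p=3$, and let $k=0$. Then $H$ has $14$ vertices and $24$ edges, and $E$ has $74$ vertices. The cone is a weakly contractible graph with $103$ vertices and infinite $H_3$.
\end{example}

\begin{remark}
The bound $p\geq3$ cannot be lowered. If $G$ is weakly contractible, then its reduced cubical homology vanishes by \cite{CK24}. The chain map of \cite{BGJW} from cubical chains to $\Omega_*(G)$ is bijective in dimensions $0$ and $1$. It is surjective in dimension $2$, since $\Omega_2$ is spanned by double edges, triangles and squares \cite[Proposition 2.9]{GLMY}. Hence $H_1(G,\Z)=H_2(G,\Z)=0$.
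\end{remark}

The same phenomenon occurs in the weak homotopy type of any finite graph.

\begin{corollary}
For any finite connected graph $X$ and any finitely generated abelian group $A$, there is a weak equivalence of finite graphs $X'\to X$ such that the kernel of $H_p(X',\Z)\to H_p(X,\Z)$ contains $A$ for every $p\geq3$.
\end{corollary}

\begin{proof}
Let $G$ be as in Theorem \ref{Tmain}. Let $X'$ have the vertex set $V_X\times V_G$, with $(x,y)\approx(x',y')$ if and only if $x\approx x'$ and $y\approx y'$. Maps and homotopies into $X'$ are pairs of maps and homotopies into the factors. So $A_n(X')=A_n(X)\times A_n(G)$, and the projection to $X$ is a weak equivalence. A fiber of this projection is a copy of $G$ and is a retract of $X'$.
\end{proof}

\section{Application to graph coloring}\label{S6}

The graphs of Theorem \ref{Tmain} are distinguished from a point by their path homology. We now show that homotopy and homology groups together still do not detect contractibility. We use the parity of the vertices of the domain to choose a homotopy. Parity is used in a related way in the rounding rule of \cite[Lemma 2.2]{IX}.

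Let $K$ be a graph with at least one edge. A \emph{$K$-coloring} of a digraph is a map to $K$ that takes adjacent vertices to distinct vertices. For a complete graph $K$ this is a proper coloring in the usual sense.

For a graph $H$, let $H\times K$ be the graph on $V_H\times V_K$ in which $(a,i)\sim(b,j)$ if and only if $a\approx b$ and $i\sim j$. Denote by $W(H,K)$ the cone of the projection $H\times K\to H$.

\begin{theorem}\label{Tcolor}
Let $W=W(H,K)$.
\begin{itemize}
\item[$(i)$] Every map from a $K$-colorable digraph to $W$ is homotopic to a constant map.
\item[$(ii)$] $W$ is weakly contractible, and $H_p(W,\K)=0$ for all $p\geq1$ and all $\K$.
\item[$(iii)$] Assume that $H$ has girth at least $5$ and that all its degrees are at least $3$. Then $W$ is contractible if and only if $H$ is $K$-colorable.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ If $\kappa$ is a $K$-coloring of the domain of $f$, then $(f,\kappa)$ is a lift of $f$ on $f^{-1}(H)$. Apply Lemma \ref{Lnull}.

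$(ii)$ Bipartite graphs are $K$-colorable. The argument of $(i)$ applies to based maps $\Z^n\to W$ and gives based homotopies, so $A_n(W)$ is trivial. By $(i)$, the projection $DW\to W$ is homotopic to a constant map. By Theorem \ref{Tdouble} it induces isomorphisms of homology groups, so these vanish in positive dimensions.

$(iii)$ If $H$ is $K$-colorable, then $\id_W$ is liftable and $W$ is contractible by Lemma \ref{Lnull}. Otherwise, let $C$ be a component of $H$ that is not $K$-colorable. We show that the inclusion $C\to W$ is not one-step homotopic to any other map. Then it is not homotopic to a constant map, and $W$ is not contractible.

Let $g\colon C\to W$ be a map with $g(a)\approx a$ for all $a$. It takes values in $C\cup(C\times K)$. Composing with the projection to $C$, we obtain a map $r\colon C\to C$ with $r\approx\id$.

Suppose that $r(a)=b\neq a$, and let $c\neq b$ be a neighbor of $a$. Then $r(c)\approx b$ and $r(c)\approx c$, so $r(c)=a$ by the assumption on the girth. Thus every vertex moved by $r$ is the image of at least two moved vertices. This is impossible in a finite graph, so $r=\id$.

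Hence, for each $a$, either $g(a)=a$ or $g(a)\in\{a\}\times K$. Adjacent vertices cannot be of different kinds, because $a$ is not adjacent to $(c,i)$ for $c\neq a$. If all vertices were of the second kind, the second coordinate of $g$ would be a $K$-coloring of $C$. So $g$ is the inclusion.
\end{proof}

\begin{example}
Let $H$ be the Petersen graph and let $K$ be a single edge. Then $W(H,K)$ is a non-contractible graph with $41$ vertices that has the homotopy groups, the cubical homology and the path homology of a point.
\end{example}

\begin{corollary}\label{Cchi}
For any $k$ there is a finite non-contractible graph $W$ such that $[T,W]$ has one element for every $k$-colorable digraph $T$.
\end{corollary}

\begin{proof}
We may assume that $k\geq3$. By \cite{Erdos}, there is a graph of girth at least $5$ that is not $k$-colorable. Deleting vertices of degree at most $2$, one after another, does not affect $k$-colorability. Apply Theorem \ref{Tcolor} to the remaining graph and to the complete graph $K$ on $k$ vertices.
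\end{proof}

\begin{corollary}
Deciding whether a finite digraph is contractible is NP-complete. The problem remains NP-hard for weakly contractible graphs with the path homology of a point.
\end{corollary}

\begin{proof}
By \cite{EHK}, $3$-colorability is NP-complete for graphs of girth at least $5$. Hardness follows from Theorem \ref{Tcolor}, after deleting vertices of degree at most $2$ as above.

For membership in NP we argue as with cores of finite spaces (cf.\ \cite{Barmak}). Call $f\colon G\to G$ a \emph{reduction} if it is one-step homotopic to $\id_G$ and is not surjective. The sub-digraph on the image of a reduction is homotopy equivalent to $G$.

Let $G$ be contractible with more than one vertex. In a homotopy from $\id_G$ to a constant map, let $f_t$ be the first map that is not bijective. Then $f_{t-1}$ is an automorphism, and $f_{t-1}^{-1}f_t$ is a reduction. So $G$ is contractible if and only if it is reduced to a vertex by fewer than $|V_G|$ successive reductions.
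\end{proof}

\section{A Whitehead theorem for digraphs}\label{S7}

The classical Whitehead theorem tests a map on spheres. By Corollary \ref{Cchi}, any family of test digraphs that replaces spheres must have unbounded chromatic number. We show that the test digraphs can nevertheless be chosen to look locally like trees.

For $g\geq2$, let $\mathcal T_g$ be the class of finite digraphs that have no double arrows and whose underlying graph has no cycles of length at most $g$. The next lemma is a form of the random construction of Erd\H os \cite{Erdos}. It is used in the same way in the sparse incomparability lemma for graph homomorphisms \cite{NR}, \cite{FV}; here we apply it to homotopy classes.

\begin{lemma}\label{Lsparse}
For any digraph $X$, any $g\geq 2$ and any $\delta>0$, there are $T\in\mathcal T_g$ and a map $q\colon T\to X$ with the following properties. All fibers of $q$ have the same size $n\geq1$. If $x\toeq y$, and $U\subset q^{-1}(x)$ and $U'\subset q^{-1}(y)$ have at least $\delta n$ elements each, then there is an arrow from $U$ to $U'$.
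\end{lemma}

\begin{proof}
Take the vertex set $V_X\times\{1,\dots,n\}$ with $n$ large. For each ordered pair of distinct vertices $(x,i),(y,j)$ with $x\toeq y$, draw an arrow independently with probability $n^{-1+1/(2g)}$.

The expected number of double arrows and cycles of length at most $g$ is $O(n^{1/2})$. So with high probability there are fewer than $n$ of them. For fixed $U,U'$, the Chernoff bound shows that there are at most $n$ arrows from $U$ to $U'$ with probability at most $\exp(-cn^{1+1/(2g)})$, where $c>0$. There are only $O(4^n)$ pairs $U,U'$. Hence, with high probability, every pair is joined by more than $n$ arrows.

It remains to delete one arrow from each double arrow and each short cycle.
\end{proof}

\begin{theorem}\label{TWh}
Fix $g\geq2$. A map $f\colon G\to H$ of finite digraphs is a homotopy equivalence if and only if $f_*\colon[T,G]\to[T,H]$ is bijective for every $T\in\mathcal T_g$.
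\end{theorem}

\begin{proof}
Only sufficiency needs a proof. Let $X$ be any finite digraph, and let $m$ bound the numbers of vertices of $G$ and $H$. Take $q\colon T\to X$ from Lemma \ref{Lsparse} with $\delta=m^{-2}$.

Let $Z$ be $G$ or $H$, and let $\varphi\colon T\to Z$ be a map. Call a function $\psi\colon V_X\to V_Z$ a \emph{shadow} of $\varphi$ if, for each $x$, the map $\varphi$ takes the value $\psi(x)$ at $\delta n$ or more vertices of $q^{-1}(x)$. Shadows exist by the pigeonhole principle.

If $\psi,\psi'$ are shadows of $\varphi$ and $x\toeq y$, then $\psi(x)\toeq\psi'(y)$ by Lemma \ref{Lsparse}. Hence every shadow is a digraph map, and any two shadows of $\varphi$ are one-step homotopic. If $\varphi$ and $\varphi'$ are one-step homotopic, then on each fiber the pair $(\varphi,\varphi')$ takes some value at least $\delta n$ times. So $\varphi$ and $\varphi'$ have one-step homotopic shadows.

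Taking shadows therefore defines a map
\[
\sigma\colon[T,Z]\to[X,Z],\qquad\sigma q^*=\id.
\]
Both $\sigma$ and $q^*$ commute with $f_*$. Thus $f_*\colon[X,G]\to[X,H]$ is a retract of a bijection, and so is itself bijective.

Taking $X=H$, we find $h\colon H\to G$ with $fh\simeq\id_H$. Then $fhf\simeq f$, and taking $X=G$ gives $hf\simeq\id_G$.
\end{proof}

\end{document}
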